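\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSU}{PSU}

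\begin{document}

\title[Prym-Tyurin varieties and Hecke algebras]{An exact criterion for Prym-Tyurin varieties defined by Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a smooth projective curve $Z$, and let $X=Z/H$ for a subgroup $H$. A symmetric idempotent of the Hecke algebra $\QQ[H\backslash G/H]$ cuts out an abelian subvariety $P$ of $JX$. We determine the type of the induced polarization of $P$ for every $H$, every idempotent, every ramification and every genus of $Z/G$. This replaces the sufficient condition of Carocca, Lange, Rodr\'iguez and Rojas for $P$ to be a Prym-Tyurin variety by a necessary and sufficient one. We show that their condition holds only for products of minuscule Weyl orbits, and we construct families outside this range, among them one of exponent $5$ with group $\PSU_3(5)$.
\end{abstract}

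\maketitle

\section{Introduction}

An abelian subvariety $P$ of a Jacobian $(JX,\Theta)$ is called a {\it Prym-Tyurin variety of exponent $q$} if $\Theta|_P$ is $q$ times a principal polarization. The usual way to establish this property is Kanev's criterion \cite{k1}, which asks that $P$ be defined by an effective symmetric correspondence without fixed points. Kanev \cite{k2} applied it to the minuscule weights of the root systems of type $A$, $D$, $E$. Further applications are due to Salomon \cite{sa} and to Lange and Rojas \cite{lr1}. Ortega \cite{o} extended the criterion to correspondences whose fixed points satisfy certain incidence conditions.

Carocca, Lange, Rodr\'iguez and Rojas \cite{clrr} gave a general construction of such correspondences. Let $Z\ra Y$ be a Galois covering with group $G$ and geometric signature
$$
[h;(C_1,m_1),\ldots,(C_t,m_t)].
$$
This means that $Y$ has genus $h$, that the $C_j$ are the conjugacy classes of nontrivial inertia groups, and that $C_j$ occurs over $m_j\geq 1$ branch points. Choose $G_j\in C_j$. Let $H$ be a subgroup and $X=Z/H$. Let $W=\cW_1\oplus\cdots\oplus\cW_r$ be a sum of distinct nontrivial rational irreducible representations, with associated complex irreducible representations $V_k$, and assume that
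\begin{equation}\label{old1}
\begin{array}{l}
\text{the $V_k$ have the same dimension and the same character field,}\\
\text{$\dim V_k^H=1$ for all $k$, and $H$ is maximal with this property.}
\end{array}
\end{equation}
These data define an integer $q$ and an abelian subvariety $P\subset JX$. By \cite[Theorem 4.8]{clrr}, $P$ is a Prym-Tyurin variety of exponent $q$ provided that $h=0$ and
\begin{equation}\label{old2}
\sum_{j=1}^t m_j\Big(q(\dim W-\dim W^{G_j})-([G:H]-|H\backslash G/G_j|)\Big)=0 .
\end{equation}
The left hand side counts the fixed points of a correspondence. The theorem was applied to products of groups in \cite{clrr2, clrr3}.

Outside this range the polarization has been determined in special situations. Lange and Pauly \cite{lp} treat certain weights for \'etale coverings with a Weyl group, Kanev and Lange \cite{kl} the spinor weight of $B_3$, and Len, Molcho and Nabijou \cite[Section 3]{lmn} discuss the full Prym variety of a covering. Lange and Rojas \cite{lr2} compute the type for a given action from its symplectic representation. See also \cite{do, me} for the Prym varieties of a Galois covering.

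Our aim is to remove all of the assumptions \eqref{old1}, \eqref{old2} and $h=0$. Let $M=\ZZ[G/H]$, let $W\neq0$ be {\it any} subrepresentation of $M_\QQ=M\otimes\QQ$, and let $e$ be the orthogonal projector onto $W$. It is a symmetric idempotent of the Hecke algebra, and we put $P=\im(e)\subset JX$. To a symmetric element $\tau$ of the Hecke algebra we attach the finite groups
\begin{equation}\label{defAS}
\begin{split}
\cA&=(\tau M+M)/M,\\
\cS&=\ker\Big(H^1(G,\cA)\ra H^1(G,M_\QQ/M)\oplus\bigoplus_{j=1}^t H^1(G_j,\cA)\Big).
\end{split}
\end{equation}
The covering defines a skew-symmetric form on $\cS$, given explicitly by \eqref{cup} below. Let $\rad\cS$ be its radical and set
\begin{equation}\label{kappa}
\kappa(\tau)=\frac{|\cA|^{2h-2}\,|\cA^G|^2}{|\cS|\,|\rad\cS|}\;\prod_{j=1}^t[\cA:\cA^{G_j}]^{m_j}.
\end{equation}

\medskip\noindent
{\bf Theorem A.} {\it The type $(\delta_1,\ldots,\delta_{\dim P})$ of $\Theta|_P$ is determined by the equations
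$$
\prod_i\Big(\frac{\delta_i}{\gcd(\delta_i,m)}\Big)^2=\kappa(me)\qquad(m\geq1).
$$
In particular, $P$ is a Prym-Tyurin variety of exponent $m$ if and only if $\kappa(me)=1$ and $\kappa(e)=m^{2\dim P}$.}
\medskip

Every factor in \eqref{kappa} except $|\rad\cS|$ depends on the covering only through its geometric signature. One would like a criterion in terms of the signature alone, as \eqref{old2} is. We show that none exists, even if $h=0$ and \eqref{old1} holds (Proposition \ref{counter}). However, one can say exactly which classes $C_j$ {\it always} produce Prym-Tyurin varieties. Assume $W^G=0$ and let $M_0\subset M$ be the sublattice of vectors with coordinate sum $0$. Let $q$ be the least positive integer with $qeM_0\subset M$ if $h=0$, and with $qeM\subset M$ if $h\geq1$. Write $\cC$ for the set of generators of the groups in the classes $C_1,\ldots,C_t$.

\medskip\noindent
{\bf Theorem B.} {\it Fix $h\geq0$ and classes $C_1,\ldots,C_t$ such that $\cC$ generates $G$. Then $P$ is a Prym-Tyurin variety for every covering with these data if and only if

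{\em a)} $qe(g-1)M$ is a primitive sublattice of $M$ for all $g\in\cC$,

{\em b)} $qeM$ is a primitive sublattice of $M$, in case $h\geq1$,

{\em c)} $M_0\cap\ker e$ is the sum of the lattices $(g-1)M\cap\ker e$ with $g\in\cC$.

\noindent In this case the exponent is $q$.}
\medskip

Theorem B contains \cite[Theorem 4.8]{clrr} (Corollary \ref{recover}), and its proof does not use Kanev's criterion. To measure the difference between the two results, we show that \eqref{old2} forces $G/H$ to be a product of minuscule orbits of simply laced root systems (Proposition \ref{class}). By contrast, Theorem B applies to all weights of an irreducible simply laced root system, and to the Hoffman-Singleton graph, which gives exponent $5$. We also settle a problem raised in the introduction of \cite{clrr}: for a single representation with irrational character, \eqref{old1} and \eqref{old2} yield an exponent $\geq3$ for exactly one linear group, of order $648$ (Proposition \ref{hesse}).

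The idea of the proof is that, modulo integral classes, a Hecke operator factors through the parabolic cohomology of the self-dual finite module $\cA$. Local systems of lattices have long been used for Prym varieties; see \cite{k2} and, for cyclic coverings, \cite{ra}. Our description of the kernel of the polarization is modelled on Mumford's description for the Prym variety of a covering \cite{mu}.

Section \ref{S2} fixes the algebraic notation. In Section \ref{S3} we compute the action of the correspondences on integral cohomology. Theorems A and B are proved in Section \ref{S4}, where we also compare them with \cite{clrr}. Section \ref{S5} is devoted to examples.

We work over $\CC$. By the Lefschetz principle the results carry over to algebraically closed fields of characteristic $0$. The variety $P=0$ counts as a Prym-Tyurin variety of every exponent.

\section{Algebraic preliminaries}\label{S2}

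\subsection{The permutation lattice}
Put $\Omega=G/H$ and $d=|\Omega|$. Let $\langle\cdot,\cdot\rangle$ be the scalar product on $M=\ZZ[\Omega]$ for which $\Omega$ is orthonormal. We regard the Hecke algebra as the algebra of $G$-invariant rational matrices indexed by $\Omega\times\Omega$. Its symmetric idempotents are the orthogonal projectors onto subrepresentations of $M_\QQ$. The matrix with all entries $1$ is denoted by $T$.

A sublattice is {\it primitive} if the quotient is torsion free. For $g\in G$ put $M_g=(g-1)M$. It consists of the vectors whose coordinates add up to $0$ on each cycle of $g$, so it is primitive. For a $G$-module $E$ put $I_GE=\sum_{g\in G}(g-1)E$. In this sum it suffices to let $g$ run through a set of generators. Note that $I_GM=M_0$.

\subsection{The module $\cA$}
Let $\tau$ be a symmetric element of the Hecke algebra and $\cA$ as in \eqref{defAS}. The map $M\ra M_\QQ/M$ induced by $\tau$ is the composition of a surjection $\sigma:M\ra\cA$ and the inclusion $\iota:\cA\ra M_\QQ/M$.

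\begin{lem}\label{form}
There is a perfect symmetric $G$-invariant pairing $b:\cA\times\cA\ra\QQ/\ZZ$ with
$$
b(\sigma v,a)=\langle v,\iota a\rangle\qquad(v\in M,\ a\in\cA).
$$
In particular $[\cA:I_G\cA]=|\cA^G|$.
\end{lem}

\begin{proof}
The form $\langle v,\tau v'\rangle \bmod\ZZ$ on $M$ is symmetric and invariant. Since $M$ is unimodular, its radical is $\{v:\tau v\in M\}=\ker\sigma$. This gives $b$. The orthogonal complement of $I_G\cA$ is $\cA^G$.
\end{proof}

\subsection{The integer $q$ and the group $B$}\label{ssq}
Assume here that $W^G=0$, and define $q$ as in the introduction. If $h=0$, the entries in any row of $qe$ are congruent modulo $\ZZ$. By symmetry all its entries are congruent. So in every case we may fix an integral symmetric matrix
$$
u=qe+\mu T,\qquad \mu\in\QQ,\quad\text{with $\mu=0$ if $h\geq1$.}
$$
On $M_0$ we have $u=qe$. Under \eqref{old1} the entries of $e$ are the numbers $nb_i/|G|$ of \cite[Section 3.5]{clrr}. Hence for $h=0$ our $q$ is the integer $|G|/(bn)$ defined there.

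Assume moreover that $\cC$ generates $G$, which is automatic for a covering of $\PP^1$. Put
$$
R=M_0\cap\ker e,\qquad R'=\sum_{g\in\cC}(R\cap M_g),\qquad B=R/R'.
$$
The conditions of Theorem B now read as follows.

\begin{hyp}\label{hyp}
{\em a)} $uM_g$ is primitive in $M$ for all $g\in\cC$;

{\em b)} if $h\geq1$, then $uM$ is primitive in $M$;

{\em c)} $B=0$.
\end{hyp}

\begin{lem}\label{lemB}
{\em (i)} The torsion of $M/uM_g$ and the group $B$ are killed by $q$, and $G$ acts trivially on $B$.

{\em (ii)} If $G$ is generated by $g_1,\ldots,g_n\in\cC$ and the sum of the spaces $(g_i-1)W$ is direct, then $B=0$.
\end{lem}

\begin{proof}
(i) If a nonzero multiple of $v\in M$ lies in $uM_g$, then $v\in M_g\cap W$ and $qv=uv$. Write $v\in R$ as $\sum_{g\in\cC}v_g$ with $v_g\in M_g$. Then $qv=\sum(q-u)v_g\in R'$. Finally $(g-1)R\subset R'$ for $g\in\cC$.

(ii) Write $v\in R$ as $\sum v_i$ with $v_i\in M_{g_i}$. Then $\sum ev_i=0$ with $ev_i\in(g_i-1)W$. So all $v_i$ lie in $R$.
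\end{proof}

\section{The correspondences on cohomology}\label{S3}

\subsection{The set up}
Let $U\subset Y$ be the complement of the $s=\sum m_j$ branch points. Its fundamental group $\Pi$ has standard generators $\alpha_i,\beta_i,\gamma_k$ with the relation
\begin{equation}\label{rel}
[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]\,\gamma_1\cdots\gamma_s=1.
\end{equation}
The covering corresponds to a surjection $\Pi\ra G$. Let $g_k$ be the image of $\gamma_k$. For a $G$-module $E$, the {\it parabolic cohomology} $\Hp(E)$ is the group of classes in $H^1(\Pi,E)=H^1(U,E)$ which vanish on small circles around the branch points. Equivalently, it is the image of $H^1_c(U,E)$. Put
$$
C^1(E)=E^{2h}\oplus\bigoplus_{k=1}^s(g_k-1)E .
$$
An element of $C^1(E)$ prescribes the values on $\alpha_i,\beta_i,\gamma_k$ of a cocycle of the free group on these letters. Let $\partial:C^1(E)\ra E$ be the evaluation of this cocycle on the word \eqref{rel}, and $Z^1(E)=\ker\partial$. Then $\Hp(E)$ is the quotient of $Z^1(E)$ by the group of coboundaries, which is isomorphic to $E/E^G$.

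\begin{lem}\label{fox}
There are generators $y_1,\ldots,y_{2h},g_1',\ldots,g_s'$ of $G$, independent of $E$, with the following properties. The map $\partial$ sends the $i$-th summand $E$ onto $(y_i-1)E$. On $(g_k-1)E$ it is given by an element of $G$ which conjugates $g_k$ to $g_k'$. In particular $\partial C^1(E)=I_GE$.
\end{lem}

\begin{proof}
For a cocycle $c$ one has
$$
c(\alpha\beta\alpha^{-1}\beta^{-1})=(1-x)c(\alpha)+(1-y)\alpha c(\beta),\qquad x=\alpha\beta\alpha^{-1},\quad y=x\alpha^{-1}x^{-1},
$$
and $x,y$ generate the same group as $\alpha,\beta$. The contribution to $\partial$ of a factor of \eqref{rel} is multiplied by the product of the preceding factors. So we conjugate $x,y$, respectively $\gamma_k$, by this product. By induction on the number of factors, the resulting elements generate.
\end{proof}

Applying this to $\cA$, with Lemma \ref{form}, and to $W$, we get
\begin{align}
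|\Hp(\cA)|&=|\cA|^{2h-2}\,|\cA^G|^2\prod_j[\cA:\cA^{G_j}]^{m_j},\label{order}\\
\dim\Hp(W)&=(2h-2)\dim W+2\dim W^G+\sum_jm_j(\dim W-\dim W^{G_j}).\label{dim}
\end{align}

Let $X^\circ\subset X$ be the preimage of $U$ and $F$ an abelian group. The local system $M\otimes F$ is the direct image of the constant sheaf $F$ on $X^\circ$. Hence $H^1(U,M\otimes F)=H^1(X^\circ,F)$. A class comes from $X$ exactly when it vanishes around the punctures, so
$$
\Hp(M\otimes F)=H^1(X,F).
$$
Under this identification the cup product on $X$ is induced by $\langle\cdot,\cdot\rangle$. The correspondence given on the fibres of $X\ra Y$ by a symmetric invariant matrix acts through the coefficients. We write
$$
\Gamma=\Hp(M)=H^1(X,\ZZ)
$$
for the lattice of $JX$.

\subsection{The cup product}
By Lemma \ref{form} and Poincar\'e duality, the pairing $H^1_c(U,\cA)\times H^1(U,\cA)\ra\QQ/\ZZ$ is perfect. It becomes skew-symmetric when pulled back to $H^1_c\times H^1_c$. Hence it induces a perfect skew-symmetric form $\omega$ on the image $\Hp(\cA)$ of $H^1_c$ in $H^1$.

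We recall its expression in cocycles (compare \cite{dw}). Write the word \eqref{rel} letter by letter as $x_1\cdots x_{4h+s}$ and put $\xi_l=x_1\cdots x_{l-1}$. Let $c,c'\in Z^1(\cA)$ and choose $a_k\in\cA$ with $c(\gamma_k)=(g_k-1)a_k$. Up to a universal sign,
\begin{equation}\label{cup}
\begin{split}
\omega(c,c')={}&\sum_l b\big(c(\xi_l),\xi_lc'(x_l)\big)-\sum_k b\big(a_k,c'(\gamma_k)\big)\\
&+\sum_i\Big(b\big(c(\alpha_i),c'(\alpha_i)\big)+b\big(c(\beta_i),c'(\beta_i)\big)\Big).
\end{split}
\end{equation}
Indeed, the normalized bar chain $\sum_l[\xi_l|x_l]-\sum_i([\alpha_i|\alpha_i^{-1}]+[\beta_i|\beta_i^{-1}])$ has boundary $\sum_k[\gamma_k]$ and represents the relative fundamental class. On the $k$-th circle $c\cup c'$ is the coboundary of $a_k\cup c'$. Evaluating this relative cocycle on the chain gives \eqref{cup}.

Inflation embeds the group $\cS$ of \eqref{defAS} into $\Hp(\cA)$. The form on $\cS$ mentioned in the introduction is the restriction of $\omega$. Thus $\rad\cS=\cS\cap\cS^\perp$.

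\begin{lem}\label{pairs}
If $h=0$, $s$ is even and $g_{2k}=g_{2k-1}^{-1}$ for all $k$, then $\omega$ vanishes on $\cS$.
\end{lem}

\begin{proof}
Let $c,c'$ be inflated from $G$, and consider one pair $(g,g^{-1})$. The preceding letters have product $1$ in $G$. If $c(g)=(g-1)a$, then $c(g^{-1})=(g^{-1}-1)a$. Since $c'(g^{-1})=-g^{-1}c'(g)$, the pair contributes
$$
-b(ga-a,c'(g))-b(a,c'(g))+b(ga,c'(g))=0
$$
to \eqref{cup}.
\end{proof}

\subsection{The image of a correspondence}

\begin{prop}\label{key}
For every symmetric element $\tau$ of the Hecke algebra,
$$
(\tau\Gamma+\Gamma)/\Gamma\;\simeq\;\cS^\perp/\rad\cS,
$$
where $\cS^\perp$ is taken in $\Hp(\cA)$. This group has order $\kappa(\tau)$.
\end{prop}

\begin{proof}
The left hand side is the image of the composition
$$
\Gamma=\Hp(M)\xrightarrow{\ \sigma_*\ }\Hp(\cA)\xrightarrow{\ \iota_*\ }\Hp(M_\QQ/M)=H^1(X,\QQ/\ZZ)=\Gamma_\QQ/\Gamma .
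$$
A class in $\ker\iota_*$ is represented by a cocycle $\gamma\mapsto(\gamma-1)f$ with $f\in M_\QQ/M$, so it is inflated from $G$. An inflated class is parabolic if and only if it restricts to zero on every $G_j$. Therefore $\ker\iota_*=\cS$.

By Lemma \ref{form} we have $\omega(\sigma_*x,y)=x\cup\iota_*y$ for $x\in\Gamma$ and $y\in\Hp(\cA)$. As $\Gamma$ is unimodular, this vanishes for all $x$ if and only if $\iota_*y=0$. Thus $(\im\sigma_*)^\perp=\cS$. Since $\omega$ is perfect,
\begin{equation}\label{perp}
\im\sigma_*=\cS^\perp .
\end{equation}
This proves the isomorphism. The order follows from $|\cS^\perp|=|\Hp(\cA)|/|\cS|$ and \eqref{order}.
\end{proof}

\section{Prym varieties}\label{S4}

\subsection{The polarization of $P$}
The abelian subvariety $P=\im(e)$ has lattice $\Gamma_P=\Gamma\cap e\Gamma_\QQ$, and $2\dim P$ is given by \eqref{dim}. Let $(\delta_1,\ldots,\delta_{\dim P})$ be the type of $\Theta|_P$. The following is our main result, Theorem A of the introduction.

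\begin{thm}\label{main}
Let $Z\ra Y$ be any Galois covering with group $G$, let $H$ be any subgroup, and let $e$ be any symmetric idempotent of $\QQ[H\backslash G/H]$.

{\em (a)} For every $m\geq1$ we have $\prod_i(\delta_i/\gcd(\delta_i,m))^2=\kappa(me)$.

{\em (b)} For a prime $p$ and $k\geq1$, the number of $\delta_i$ divisible by $p^k$ is
$$
\tfrac12\log_p\big(\kappa(p^{k-1}e)/\kappa(p^ke)\big).
$$

{\em (c)} $P$ is a Prym-Tyurin variety of exponent $m$ in $JX$ if and only if $\kappa(me)=1$ and $\kappa(e)=m^{2\dim P}$.
\end{thm}

\begin{proof}
The lattice $\Gamma_P$ is primitive in the unimodular lattice $\Gamma$, and $e$ is self-adjoint. Hence the dual lattice of $\Gamma_P$ is $e\Gamma$, and the kernel of the polarization is
$$
K=e\Gamma/\Gamma_P\simeq(e\Gamma+\Gamma)/\Gamma .
$$
So $mK\simeq(me\Gamma+\Gamma)/\Gamma$, which has order $\kappa(me)$ by Proposition \ref{key}. Since $K\simeq\bigoplus_i(\ZZ/\delta_i)^2$, this is (a), and (b) follows. The two equations in (c) say that every $\delta_i$ divides $m$ and that $\prod\delta_i=m^{\dim P}$.
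\end{proof}

The proof also shows that
\begin{equation}\label{prim}
\text{$P$ is Prym-Tyurin of exponent $m$}\iff\text{$me\Gamma$ is a primitive sublattice of $\Gamma$,}
\end{equation}
since both sides mean $me\Gamma=\Gamma_P$.

\subsection{Prym-Tyurin varieties of exponent $q$}
From now on $W\neq0$ and $W^G=0$, and $q$, $u$ are as in Section \ref{ssq}. For a prime $p$ let $\cA_p$ and $\cS_p$ be the groups \eqref{defAS} for $\tau=u/p$, and let $\omega_p$ be the form on $\cS_p$. They are $\FF_p$-vector spaces, and $\cA_p\simeq u(M/pM)$. For a generator $g$ of $G_j$ put
$$
\epsilon_{j,p}=\dim_\QQ(g-1)W-\dim_{\FF_p}(g-1)\cA_p .
$$
This is the rank of $uM_g$ minus the dimension of its image in $M/pM$. So $\epsilon_{j,p}\geq0$, and Hypothesis \ref{hyp}\,a) says that all $\epsilon_{j,p}$ vanish. The exact substitute for equation \eqref{old2} is the following.

\begin{cor}\label{linear}
All $\delta_i$ divide $q$, and for every prime $p$ the integer
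$$
\nu_p=\sum_{j=1}^tm_j\epsilon_{j,p}+(2h-2)(\dim W-\dim\cA_p)-2\dim\cA_p^G+2\dim\cS_p-\rk\omega_p
$$
is twice the number of $i$ with $p\mid q/\delta_i$. Thus $P$ is a Prym-Tyurin variety of exponent $q$ if and only if $\nu_p=0$ for all $p\mid q$.
\end{cor}

\begin{proof}
If $h=0$, then $T$ kills $C^1(M)$. So in all cases $u$ acts on $\Gamma$ as $qe$. Hence $qe\Gamma\subset\Gamma_P$, which gives $\delta_i\mid q$ and $\Gamma_P/u\Gamma\simeq\bigoplus(\ZZ/(q/\delta_i))^2$. Let $r_p$ be the rank of $u$ on $\Gamma/p\Gamma$. Then $2\dim P-r_p$ is twice the number in question. By Proposition \ref{key}, $r_p=\log_p\kappa(u/p)$. Together with \eqref{dim} this gives $2\dim P-r_p=\nu_p$.
\end{proof}

\begin{prop}\label{defect}
Suppose that $\cC$ generates $G$ and that parts {\em a)} and {\em b)} of Hypothesis \ref{hyp} hold. Then for every prime $p$,
$$
\nu_p=2\dim B/pB-\rk\omega_p .
$$
\end{prop}

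\begin{proof}
Let $u$ act componentwise on $C^1=C^1(M)$. Its kernel is $L^{2h}\oplus\bigoplus_k(R\cap M_{g_k})$, where $L=M\cap\ker e$. By Lemma \ref{fox}, $\partial$ maps this kernel onto
$$
\sum_i(y_i-1)L+\sum_k(R\cap M_{g_k'}).
$$
This subgroup of $L$ contains $I_GL$. So it is $G$-stable and contains $R'$. It equals $R'$, because $I_GL=\sum_{g\in\cC}(g-1)L\subset R'$. Put $Z'=Z^1(M)\cap uC^1$. Since $\partial C^1=M_0$, the map $uc\mapsto\partial c$ induces an isomorphism
$$
Z'/uZ^1(M)\simeq R/R'=B .
$$

Let $\rho$ be the rank of $uC^1$. By a) and b), $uC^1$ is primitive in $M^{2h+s}$. Hence so is $Z'$, which has rank $\rho-\dim W$. Now $C^1(\cA_p)$ is the image of $uC^1$ in $(M/pM)^{2h+s}$. It has dimension $\rho$, so
$$
\dim Z^1(\cA_p)=\rho-\dim\cA_p+\dim\cA_p^G .
$$
The image of $Z^1(M)$ in $Z^1(\cA_p)$ is the image of $uZ^1(M)$ in $Z'/pZ'$. It has dimension $\rho-\dim W-\dim B/pB$ and contains the coboundaries. By \eqref{perp} its codimension is $\dim\cS_p$. Thus
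$$
\dim\cS_p=\dim W-\dim\cA_p+\dim\cA_p^G+\dim B/pB .
$$
Substituting, we find $\nu_p=2h(\dim W-\dim\cA_p)+2\dim B/pB-\rk\omega_p$. The first term is zero by b).
\end{proof}

For coverings of $\PP^1$ with many branch points no exponent other than $q$ occurs.

\begin{prop}\label{stable}
Let $h=0$ and $m_j\geq2d-1$ for all $j$. Then $P\neq0$. It is a Prym-Tyurin variety if and only if Hypothesis \ref{hyp}\,{\em a)} holds and $\rk\omega_p=2\dim B/pB$ for all $p$. In this case its exponent is $q$.
\end{prop}

\begin{proof}
We have $\dim W\leq d-1$, and some $G_j$ acts nontrivially on $W$. So $P\neq0$ by \eqref{dim}. The space $\Gamma/p\Gamma$ is a subquotient of $C^1(M)/pC^1(M)$, and their dimensions differ by $2d-2$. The rank of $u$ on the latter space is $\rho_p=\sum_k\dim(g_k-1)\cA_p$. Hence
$$
\rho_p-(2d-2)\leq r_p\leq\rho_p .
$$
Suppose that $P$ is Prym-Tyurin of exponent $m$, so that $m\mid q$. If a prime $p$ divides $q/m$, then $r_p=0$ and $\rho_p\leq2d-2$. So all $G_j$, and hence $G$, act trivially on $\cA_p$. This means $uM_0\subset pM$, contradicting the minimality of $q$. Therefore $m=q$, and for every prime $p$,
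$$
0=2\dim P-r_p\geq2\dim P-\rho_p=\sum_jm_j\epsilon_{j,p}-2\dim W .
$$
This forces $\epsilon_{j,p}=0$ for all $j$. The remaining assertions follow from Corollary \ref{linear} and Proposition \ref{defect}.
\end{proof}

\subsection{Admissible classes}
We can now prove Theorem B.

\begin{thm}\label{adm}
Fix $h\geq0$ and classes $C_1,\ldots,C_t$ such that $\cC$ generates $G$. The following are equivalent.

{\em (i)} For all $m_1,\ldots,m_t\geq1$ and every covering of geometric signature $[h;(C_1,m_1),\ldots,(C_t,m_t)]$, the variety $P$ is a Prym-Tyurin variety in $JX$.

{\em (ii)} Hypothesis \ref{hyp} holds.

\noindent If they hold, the exponent is $q$.
\end{thm}

\begin{proof}
Under (ii), Proposition \ref{defect} gives $\nu_p\leq0$ for all $p$. By Corollary \ref{linear}, $P$ is then Prym-Tyurin of exponent $q$.

Assume (i), first with $h=0$. List the elements of $\cC$, each one $d$ times, and insert after each entry its inverse. By Riemann's existence theorem this tuple defines a covering of $\PP^1$, and Lemma \ref{pairs} and Proposition \ref{stable} apply to it. We get a), and $B/pB=0$ for all $p$. So $B=0$.

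Now let $h\geq1$. Take any covering of $\PP^1$ with classes $C_1,\ldots,C_t$, with lattice $\Gamma_0$ and Prym variety $P_0$. Define a covering of a curve of genus $h$ by keeping the $g_k$ and sending all $\alpha_i,\beta_i$ to $1$. Its lattice is $\Gamma=M^{2h}\oplus\Gamma_0$, compatibly with $e$. By (i) and \eqref{prim} there is an $m$ such that $meM\subset M$ and $me\Gamma_0\subset\Gamma_0$ are primitive sublattices. The first statement forces $m=q$ and gives b). The second says that every $P_0$ is Prym-Tyurin of exponent $q$. By the case $h=0$, the two definitions of $q$ agree, and a) and c) hold.
\end{proof}

\subsection{Relation to the fixed-point free case}
In this subsection $h=0$, and we assume that the vectors $w_x=ex$, $x\in\Omega$, are distinct. If $\dim V_k^H=1$ for all $k$, this is equivalent to the maximality of $H$ in \eqref{old1}. Give $W$ the scalar product $(\cdot,\cdot)=q\langle\cdot,\cdot\rangle$. All $w_x$ have the same length, and $(w_z,w_x-w_y)\in\ZZ$. So $|w_x-w_y|^2$ is a positive even integer for $x\neq y$.

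For $g\in G$ put $\phi(g)=q\dim(g-1)W-\rk M_g$. Equation \eqref{old2} reads $\sum_k\phi(g_k)=0$. The first term of $\phi(g)$ is the trace of $qe$ on $M_g$. For a cycle $O$ of $g$, the orthogonal projector onto the vectors of sum $0$ supported on $O$ is $\frac1{|O|}\sum_{\{x,y\}\subset O}\langle\,\cdot\,,x-y\rangle(x-y)$. Hence
\begin{equation}\label{phi}
\phi(g)=\sum_O\frac1{|O|}\sum_{\{x,y\}\subset O}\big(|w_x-w_y|^2-2\big)\geq0 .
\end{equation}

\begin{prop}\label{class}
Suppose \eqref{old2} holds. Then there is a simply laced root system $\Phi$ spanning $W$, with irreducible components $\Phi_i$, such that:

{\em (a)} $G$ acts on $W$ through the Weyl group of $\Phi$, and $\{w_x\}$ is a product of Weyl orbits of nonzero minuscule weights of the $\Phi_i$.

{\em (b)} Each $g_k$ acts as a product of Coxeter elements of mutually orthogonal subsystems of type $A$, all lying in one $\Phi_i$. Each $w_x$ is orthogonal to all but at most one of these subsystems.
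\end{prop}

\begin{proof}
Let $g=g_k$ and let $O$ be a cycle of $g$ with $|O|\geq2$. By \eqref{phi} the vectors $w_x-w_y$, for distinct $x,y\in O$, form a root system $\Phi_O$ of type $A_{|O|-1}$. The element $g$ acts on its span $W_O$ as a Coxeter element, and
\begin{equation}\label{delta}
(w_z,w_x-w_y)=\langle z,x-y\rangle\qquad(x,y,z\in O).
\end{equation}

Let $z\in\Omega$ be arbitrary and let $\bar w_z$ be the orthogonal projection of $w_z$ to $W_O$. It is a weight of $\Phi_O$. Suppose $\bar w_z\neq0$. Then $(1-g)\bar w_z$ is a nonzero vector of the root lattice, so its square length is at least $2$. It is also the projection of $w_z-w_{gz}$, whose square length is at most $2$. Hence $w_z-w_{gz}\in\Phi_O$. Applying powers of $g$ we get $\Phi_{O'}\subset\Phi_O$, where $O'$ is the cycle of $z$. Exchanging the roles of $O$ and $O'$ gives equality.

We have shown that $w_z\perp W_O$ unless $z$ lies in a cycle $O'$ with $\Phi_{O'}=\Phi_O$. In particular the distinct $\Phi_O$ are orthogonal. They span $(g-1)W$, so $g$ acts as the product of their Coxeter elements. By \eqref{delta}, for $\alpha\in\Phi_O$ we have $(w_z,\alpha)\in\{0,\pm1\}$ for all $z$, and the reflection $s_\alpha$ permutes the $w_z$, preserving each cycle of $g$.

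Let $\widetilde G$ be generated by these reflections, for all $k$ and $O$. It permutes the $w_z$, so it is finite, and it contains the image of $G$. The $\widetilde G$-translates of the roots $\alpha$ lie in the even lattice $eM_0$. They form a simply laced root system $\Phi$ with Weyl group $\widetilde G$, and $\Phi$ spans $I_GW=W$. The $w_z$ form one $\widetilde G$-orbit, span $W$, and pair with all roots in $\{0,\pm1\}$. This is (a). If two subsystems of $g_k$ lay in different components, then by (a) some $w_z$ would be orthogonal to neither. This completes (b).
\end{proof}

\begin{cor}\label{recover}
Equation \eqref{old2} implies Hypothesis \ref{hyp}. Thus Theorem \ref{adm} contains \cite[Theorem 4.8]{clrr}.
\end{cor}

\begin{proof}
For $g=g_k$ choose one cycle $O$ for each of the distinct systems $\Phi_O$. Every vector of $(g-1)W$ has the form $u\sum v_O$, with $v_O$ rational, of sum $0$ and supported on $O$. By \eqref{delta} and (b) its restriction to $O$ is $v_O$. So if it is integral, it lies in $uM_g$. This is a).

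For $\alpha\in\Phi_O$ we have $M_{s_\alpha}\subset M_g$. So $R'$ contains $R\cap M_{s_\alpha}\supset(s_\alpha-1)R$. Hence $R'$ is $\widetilde G$-stable and contains $R\cap M_{s_\alpha}$ for all $\alpha\in\Phi$. Lemma \ref{lemB}(ii), applied to $\widetilde G$ and its simple reflections, gives $R'=R$.
\end{proof}

\begin{rem}
In \cite[Section 5.3]{clrr} the class of $g=((1\,2),(1\,2))$ is proposed for $S_n\times S_n$ acting on $n^2$ points, with $q=n$. Here $\phi(g)=2n-(2n-2)=2$, so \eqref{old2} fails, as Proposition \ref{class}(b) predicts. For $n\geq3$ this class may nevertheless be added to the two classes of transpositions. Indeed $uM_g$ is spanned by the difference of the first two rows and the difference of the first two columns of the $n\times n$ array, so it is primitive. Moreover $B=0$ by Lemma \ref{lemB}(ii).
\end{rem}

\section{Examples}\label{S5}

\subsection{Arbitrary weights of Weyl groups}
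Let $G$ be the Weyl group of an irreducible simply laced root system of rank $n$, with roots of square length $2$. Let $\lambda$ be a primitive vector of the weight lattice and $H$ its stabilizer. Write $\lambda_x$, $x\in\Omega$, for the elements of its orbit. Let $W$ be the image of the root representation under $\theta(v)=\sum_x(v,\lambda_x)x$. Rescaling $\lambda$ changes neither $H$ nor $W$, so primitivity is no restriction.

\begin{prop}
Suppose that the inertia groups of $Z\ra\PP^1$ are generated by reflections. Then $P$ is a Prym-Tyurin variety of exponent $d(\lambda,\lambda)/n$ and dimension $s/2-n$. For $E_8$ and $s\geq1$ it is a Prym-Tyurin variety of this exponent over a base curve of any genus.
\end{prop}

\begin{proof}
By Schur's lemma and a comparison of traces, the matrix $((\lambda_x,\lambda_y))$ equals $q'e$ with $q'=d(\lambda,\lambda)/n$. Let $\alpha$ be a root. All roots are conjugate and $\lambda$ is primitive, so the integers $(\alpha,\lambda_x)$ have greatest common divisor $1$. Therefore $q'eM_{s_\alpha}=\ZZ\theta(\alpha)$, and this is a primitive sublattice of $M$. It follows that $q'e$ preserves $M_0$, so its eigenvalue $q'$ is an integer. It also follows that $q'=q$ and that a) holds. Lemma \ref{lemB}(ii) for the simple reflections gives c).

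For $E_8$ the map $x\mapsto\lambda_x$ sends $M$ onto the root lattice, which is unimodular. So its transpose $\theta$ has primitive image $q'eM$, which is b). Now apply Theorem \ref{adm}.
\end{proof}

For minuscule $\lambda$ this is Kanev's theorem \cite{k2}. For all other $\lambda$ the correspondence has fixed points over every branch point, by \eqref{phi}. The varieties for different weights were known to be isogenous. How their polarizations compare is asked in the introduction of \cite{kl}. The statement on $E_8$ is a ramified analogue of a result of \cite{lp}.

\subsection{A family of exponent $5$}
Salomon \cite{sa} attached abelian varieties to strongly regular graphs. We consider the Hoffman-Singleton graph and use the following facts (see \cite[Section 13.1]{bcn} and \cite{atlas}).

The graph has $50$ vertices, valency $7$ and no triangles. Two non-adjacent vertices have exactly one common neighbour. The adjacency matrix $\mathbf A$ has eigenvalues $7,2,-3$ with multiplicities $1,28,21$. The simple group $G=\PSU_3(5)$, of order $2^43^25^37$, acts on the vertices with rank $3$ and stabilizer $H=\Alt(7)$. The vertices can be identified with the $15$ points and $35$ lines of $\PP^3(\FF_2)$, so that the neighbours of a point are the lines through it. There is a subgroup $Q\subset G$ of order $168$ with four orbits: a point $x_0$, the other $14$ points, the $7$ lines through $x_0$, and the other $28$ lines.

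Let $W$ be the eigenspace of dimension $21$. Then $5e=2-\mathbf A+\frac1{10}T$. So for $h=0$ we have $q=5$, and we take $u=2-\mathbf A$.

\begin{prop}
Let $Z\ra\PP^1$ be any Galois covering with group $\PSU_3(5)$ whose ramification indices are prime to $5$. Then $P$ is a Prym-Tyurin variety of exponent $5$ in $JX$.
\end{prop}

\begin{proof}
We check Hypothesis \ref{hyp}. By Lemma \ref{lemB}(i) only the prime $5$ matters.

a) A line is skew to $16$ lines and adjacent to $4$. So we can choose two skew non-adjacent lines. Together with the $15$ points they induce two stars with three edges each and nine isolated vertices. The corresponding principal minor of $u$ is $4^2\cdot2^9$, whence $\dim\cA_5\geq17$. The lattice $uM$ has rank $22$ and spans the sum of $W$ and the trivial representation. So the kernel of the surjection $uM/5uM\ra\cA_5$ has dimension at most $5$. Since $7$ does not divide $|\GL_5(\FF_5)|$, the simple group $G$ acts trivially on this kernel. For $g$ of order prime to $5$ we conclude
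$$
\dim(g-1)\cA_5=\dim(g-1)(uM/5uM)=\dim(g-1)W .
$$

c) The lattice $R$ consists of the integral eigenvectors for the eigenvalue $2$. The trace of $\mathbf A$ on the four-dimensional space $M_\QQ^Q$ is the sum of the valencies of the graphs induced on the orbits. The first three orbits contain no edges. A line missing $x_0$ is adjacent to three points and to one line through $x_0$, so the last valency is $3$. Hence the eigenvalues on $M_\QQ^Q$ are $7,2,-3,-3$, and $R^Q$ has rank $1$.

As $5\nmid|Q|$, the $Q$-invariant linear forms on $R/5R$ form a space of dimension $1$. It is spanned by the coordinate at $x_0$, which is nonzero because $R/5R\subset M/5M$ and $G$ is transitive. If $B\neq0$, this form is $G$-invariant by Lemma \ref{lemB}(i). Then all coordinates agree on $R/5R$, which is absurd since this space has dimension $28$.
\end{proof}

Here $|w_x-w_y|^2\in\{4,6\}$ for $x\neq y$. So by \eqref{phi} every term of \eqref{old2} is positive. An involution of $G$ fixes $10$ vertices and has trace $5$ on $W$. If the covering has $s$ branch points, all of index $2$, then $g(X)=10s-49$ and $\dim P=4s-21$, and the correspondence of \cite{clrr} has $20s$ fixed points. Such coverings exist for all large even $s$, because $G$ is generated by involutions.

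\subsection{Irrational characters}
Let $\zeta$ be a primitive cube root of unity. The group $G_{25}\subset\GL_3(\CC)$ of order $648$ is generated by the unitary reflections of order $3$ along the coordinate vectors and the vectors $(1,\zeta^a,\zeta^b)$. By \cite{st} it is the only finite irreducible group of rank $3$ generated by reflections of order $3$.

\begin{prop}\label{hesse}
Suppose that $h=0$, that \eqref{old1} and \eqref{old2} hold with $r=1$ and $q\geq3$, and that the character field $K_V$ of $V=V_1$ is not $\QQ$. Then the image of $G$ in $\GL(V)$ is $G_{25}$, and $d=27$, $q=6$. This case occurs.
\end{prop}

\begin{proof}
The field $K_V$ acts on $W$ and commutes with $G$. So no element of $\QQ[G]$ has rank $1$ on $W$. The root system of Proposition \ref{class} is irreducible, and $q=d(w_x,w_x)/\dim W$. The minuscule orbits with $q\geq3$ are those of $\varpi_k$ in $A_n$ with $n\geq4$ and $2\leq k\leq n-1$, the half-spin orbits of $D_n$ with $n\geq5$, and those of $E_6$ and $E_7$.

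Call two orthogonal roots {\it exclusive} if every $w_x$ is orthogonal to one of them. In the case $A_n$ there are no exclusive pairs, since some $k$-subset contains $1,3$ and omits $2,4$. There are none for $E_6$ and $E_7$ either: all orthogonal pairs are conjugate, and some $w_x$ restricts to $\varpi_2$ on a subsystem $A_5$, respectively $A_6$. For $D_n$, two orthogonal roots with disjoint supports are not exclusive, because four signs of a half-spin weight can be prescribed. So a root has at most one exclusive partner up to sign, the one with the same support.

By \eqref{delta} and Proposition \ref{class}(b), any two orthogonal roots in the subsystems of $g_k$ are exclusive. Hence a $g_k$ acting nontrivially has type $A_1$ or $A_2$, except that for $D_n$ it may also have type $A_3$ or be a change of two signs. In types $A_1$ and $A_3$ the eigenvalue $-1$ is simple, which is impossible.

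In the cases $A_n$ and $D_n$, the group induced by $G$ on the coordinates is therefore generated by $3$-cycles. It is transitive, so it is the alternating group on at least five letters. Then $G$ contains elements $g,g'$ of type $A_2$ whose supports share exactly one coordinate. But $(g-1)(g'-1)$ has rank $1$, a contradiction.

In the remaining cases $K_V$ commutes with a rotation of order $3$ of the plane $(g_k-1)W$, so $K_V=\QQ(\zeta)$. Thus $\dim W$ is even and $\Phi=E_6$, which gives $d=27$ and $q=6$. The nontrivial $g_k$ act on the three-dimensional space $V$ as reflections of order $3$, so they generate $G_{25}$.

Conversely, $G_{25}$ permutes transitively the $27$ vectors obtained from $(0,\zeta^a,-\zeta^b)$ by cyclic shifts. The stabilizer $H$ of $(0,1,-1)$ contains the reflections along $(1,0,0)$ and $(1,1,1)$, so \eqref{old1} holds. The entries of $e$ are the traces of the hermitian products of these vectors, divided by $18$. These traces are $4$, $1$ and $-2$, so $q=6$. The reflection $g=\mathrm{diag}(1,1,\zeta)$ has $9$ fixed points and six $3$-cycles. Hence $\phi(g)=6\cdot2-12=0$. Its conjugates generate $G_{25}$, so coverings satisfying \eqref{old2} exist.
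\end{proof}

\subsection{The geometric signature does not suffice}
Finally we show that the dependence of Theorem \ref{main} on $\rad\cS$ cannot be removed.

\begin{prop}\label{counter}
There are a triple $(G,H,W)$ satisfying \eqref{old1} and two $G$-coverings of $\PP^1$ with the same geometric signature, such that $P$ is a Prym-Tyurin variety for the first, and is not a Prym-Tyurin variety of any exponent for the second.
\end{prop}

\begin{proof}
Let $Y'\ra\PP^1$ be a simply branched triple covering with $8$ branch points. Then $Y'$ has genus $2$, say $y^2=\prod_{i=1}^6(z-z_i)$. Put $f_I=\prod_{i\in I}(z-z_i)$. Let $X$ be the curve with function field generated over $\CC(z)$ by the $\sqrt{f_I}$, where $I$ meets both $\{1,2,3,4\}$ and $\{5,6\}$ in an even number of elements. Then $X\ra Y'$ is \'etale with group $N=(\ZZ/2)^3$. The nontrivial characters $\eta$ of $N$ correspond to the six pairs in $\{1,2,3,4\}$ and the pair $56$. The $\eta$-component $P_\eta$ of $JX$ is the image of the elliptic curve $y^2=f_I$, with $I$ the complement of the pair $\eta$.

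{\it The group.} Let $Z$ be the Galois closure of $X\ra Y'\ra\PP^1$, and identify a general fibre of $X$ with $\Omega=N\times\{1,2,3\}$. Since $X\ra Y'$ is \'etale, a local monodromy over the transposition $(1\,2)$ has the form $(v,v,0)(1\,2)\in N^3\rtimes S_3$, and similarly for the other transpositions. These elements form one conjugacy class of
$$
G=N_0\rtimes S_3,\qquad N_0=\{(v_1,v_2,v_3):\textstyle\sum v_i=0\}\simeq N\otimes\FF_2^2 .
$$
The monodromy group maps onto $S_3$, so it meets $N_0$ in $N'\otimes\FF_2^2$ for a subgroup $N'\subset N$. Suppose a nontrivial character vanishes on $N'$. The corresponding double covering of $Y'$ would be Galois of degree $6$ over $\PP^1$. This is impossible, as it has fibres containing both ramified and unramified points. So $\Gal(Z/\PP^1)=G$. Let $H$ be the stabilizer of $(0,1)\in\Omega$.

Let $W_\eta\subset M_\QQ$ be spanned by the three functions equal to $\eta$ on one copy of $N$ and to $0$ on the others. The group $N_0$ acts on them by three distinct characters, which $S_3$ permutes. So the $W_\eta$ are absolutely irreducible of dimension $3$, pairwise non-isomorphic, and of multiplicity one in $M_\QQ$. Let $\Sigma$ be a basis of the character group and $W_\Sigma=\bigoplus_{\eta\in\Sigma}W_\eta$. Its vectors $w_x$ are distinct, so \eqref{old1} holds. The associated variety is $P_\Sigma=\sum_{\eta\in\Sigma}P_\eta$.

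The group $\GL(N)$ acts on $G$, preserving $H$ and the class of the inertia groups, and it permutes the bases $\Sigma$ transitively. Twisting the action on $Z$ by these automorphisms, we realize all $P_\Sigma$ with one triple $(G,H,W)$ and one signature. It remains to compare two bases. Let $\sigma_i$ be the automorphism of $X$ over $\CC(z)$ which changes the sign of $\sqrt{f_I}$ exactly when $i\in I$. The $\sigma_i$ generate the inertia groups of $X$ over the $z$-line, and $\sigma_5=\sigma_6$.

{\it The basis $\{12,13,14\}$.} Here $P_\Sigma$ is the image of the Jacobian of the genus $3$ curve $X/\sigma_1$. The double covering $X\ra X/\sigma_1$ is ramified, so the pull-back is injective. Hence $P_\Sigma$ is Prym-Tyurin of exponent $2$.

{\it The basis $\{12,13,56\}$.} For an abelian covering $X\ra D$, the kernel of $JD\ra JX$ has order equal to the degree of the maximal \'etale subcovering. For the elliptic curve $D:y^2=f_{1234}$, the group $\Gal(X/D)$ has order $8$, and the only $\sigma_i$ in it is $\sigma_5=\sigma_6$. So $\chi(\Theta|_{P_{56}})=8/4=2$. For the genus $2$ curve $D$ defined by $\sqrt{f_{3456}}$ and $\sqrt{f_{2456}}$, the group has order $4$, and the only $\sigma_i$ in it is $\sigma_1$. So $\chi(\Theta|_{P_{12}+P_{13}})=4^2/2=8$.

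Suppose $\Theta|_{P_\Sigma}=m\Xi$ with $\Xi$ principal. Restriction to $P_{56}$ gives $m\mid2$. The subvarieties $P_{56}$ and $P_{12}+P_{13}$ are complementary in $(P_\Sigma,\Xi)$, so $\Xi$ has the same Euler characteristic on both \cite[Section 12.1]{bl}. Thus $2/m=8/m^2$ and $m=4$, a contradiction.
\end{proof}

\end{document}
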